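\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\vr}{\varrho}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\vy}{\mathbf y}
\newcommand{\vn}{\mathbf n}
\newcommand{\vM}{\mathbf M}
\newcommand{\vphi}{\boldsymbol\varphi}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Sv}{\mathbb S}
\newcommand{\Id}{\mathbb I}
\newcommand{\A}{\mathcal A}
\newcommand{\Rz}{\mathfrak R}
\newcommand{\Tk}{\mathcal T}
\newcommand{\Lk}{\mathcal L}
\newcommand{\CN}{\mathcal C_N}
\newcommand{\ds}{\,{\rm d}\sigma}
\newcommand{\wto}{\rightharpoonup}

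\title{Weak solutions to a compressible bi-fluid model with general boundary data: a short proof by constrained velocities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Kra\v cmar, Kwon, Ne\v casov\'a and Novotn\'y on global weak solutions to a one velocity Baer--Nunziato system with inflow and outflow. We constrain the velocity and its divergence by a large number $N$ and discretize time. Each step then consists of a linear transport problem and a coercive variational inequality, and the energy inequality shows that the force maintaining the constraint is of order $1/N$.

The proof needs no Galerkin system, nonlinear fixed point argument, artificial diffusion, artificial pressure or oscillations defect measure, and it uses the effective viscous flux once. It works on every bounded Lipschitz domain, with no condition on the shape of the inflow and outflow sets.
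\end{abstract}

\section{Introduction}

When two compressible, non interacting fluids share their velocity and their viscosities, the Baer--Nunziato model \cite{BN} leads to the system
\begin{equation}\label{BN}
\begin{gathered}
\partial_t\alpha+\vu\cdot\nabla\alpha=0,\qquad
\partial_t\vr+\Div(\vr\vu)=0,\qquad
\partial_tz+\Div(z\vu)=0,\\
\partial_t(m\vu)+\Div(m\vu\otimes\vu)+\nabla P\big(f(\alpha)\vr,g(\alpha)z\big)=\Div\Sv(\nabla\vu),\qquad m=\vr+z,
\end{gathered}
\end{equation}
posed in $I\times\Omega$, where $I=(0,T)$ and $\Omega\subset\R^3$. The unknowns are the concentration $\alpha$, the partial densities $\vr,z$ and the velocity $\vu$. The functions $P,f,g$ are given, and
\[
\Sv(\nabla\vu)=\mu(\nabla\vu+\nabla\vu^T)+\lambda\Div\vu\,\Id,\qquad \mu>0,\quad \lambda+\tfrac23\mu\ge0 .
\]
We prescribe initial values $\alpha_0,\vr_0,z_0,m_0\vu_0$ and the boundary values
\[
\vu=\vu_B\ \text{ on }\partial\Omega,\qquad
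(\alpha,\vr,z)=(\alpha_B,\vr_B,z_B)\ \text{ on }\Gamma^{\rm in}=\{\vu_B\cdot\vn<0\}.
\]
The outflow set is $\Gamma^{\rm out}=\{\vu_B\cdot\vn>0\}$.

The theory of weak solutions for one fluid goes back to Lions \cite{Lions} and to Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}; for inflow and outflow see \cite{CJN,KN}. Systems with several densities and impermeable walls are studied in \cite{Maltese,VWY,NP,Nov,Wen}, and most recently in \cite{BZ}. For \eqref{BN} with general boundary data, existence is due to Kra\v cmar, Kwon, Ne\v casov\'a and Novotn\'y \cite{KKNN}. They couple a Galerkin system to parabolic Robin problems by a fixed point, pass to three successive limits, and use the effective viscous flux twice. The construction of Chaudhuri, Mucha and Zatorska \cite{CMZ}, for one fluid on the torus, avoids artificial diffusion but has five parameters. Our aim is to prove the theorems of \cite{KKNN} with much less machinery.

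As in \cite{Nov,KKNN}, we introduce $R=f(\alpha)\vr$ and $Z=g(\alpha)z$ and first solve the \emph{academic system}
\begin{equation}\label{AC}
\begin{gathered}
\partial_tU+\Div(U\vu)=0,\qquad U=(\vr,z,R,Z),\\
\partial_t(m\vu)+\Div(m\vu\otimes\vu)+\nabla P(R,Z)=\Div\Sv(\nabla\vu),
\end{gathered}
\end{equation}
with $U(0)=U_0$ and $U=U_B$ on $\Gamma^{\rm in}$. The argument has five steps.

\begin{enumerate}
\item In Section \ref{S3} we renormalize the continuity equations up to the boundary. We combine the theory of DiPerna and Lions \cite{DL} with a one-sided mollifier, as Boyer \cite{Boyer} does for bounded solutions; for related chain rules for traces see \cite{ACM,CDS}. Renormalizing by $|U|$ gives the ``almost compactness'' of density ratios discovered by Vasseur, Wen and Yu \cite{VWY}. Our derivation of it follows the idea of Reshetnyak's continuity theorem \cite{Res}.

\item In Section \ref{S4} we impose $|\vu-\vu_B|\le N$ and $|\Div(\vu-\vu_B)|\le N$, and we advance by time steps of length $h$. The densities satisfy the exact continuity equations and stay bounded. The momentum equation becomes a variational inequality. Bounded divergence was exploited by Feireisl, Liao and M\'alek \cite{FLM} for non-Newtonian fluids, and variational inequalities for compressible flows with a constrained strain rate appear in \cite{BBS}. In those works the bound belongs to the model. Here it is an approximation to be removed, a use we have not met elsewhere.

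\item In Section \ref{S5} we let $h\to0$. Since the densities are bounded, strong convergence follows from an energy comparison and Gronwall's lemma. We use the time regularization of Landes \cite{Landes}; compare also the energy method of Bresch and Burtea \cite{BB}.

\item In Section \ref{S6} we let $N\to\infty$. The constraint force is $O(1/N)$ on bounded test functions with bounded divergence. The test functions of the Lions--Feireisl method \cite{Lions,FNP} can be chosen of this kind, so that method applies directly.

\item In Section \ref{S7} we recover \eqref{BN} by renormalizing with two homogeneous functions.
\end{enumerate}
The classical tools we use are stated in Section \ref{S8}. No result of \cite{KKNN}, and no existence or compactness theorem for compressible flows, is assumed.

We write $Q_\tau=(0,\tau)\times\Omega$, $\Sigma_\tau=(0,\tau)\times\partial\Omega$ and $\Sigma_\tau^{\rm in/out}=(0,\tau)\times\Gamma^{\rm in/out}$. Lebesgue and surface measures are omitted from integrals, and ${\rm d}\sigma=|\vu_B\cdot\vn|\,{\rm d}S\,{\rm d}t$. The boundary value of $U$ is denoted by $U^b$. It is convenient to treat the final time and the outflow boundary together. We let $X_\tau$ be the disjoint union of $(\Omega,{\rm d}x)$ and $(\Sigma^{\rm out}_\tau,\sigma)$, on which $U$ means the pair $(U(\tau),U^b)$. Thus
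\[
\int_{X_\tau}B(U)=\int_\Omega B(U(\tau))+\int_{\Sigma_\tau^{\rm out}}B(U^b)\ds .
\]
We always put $\vv=\vu-\vu_B$. We abbreviate $L^p(I;Y(\Omega))$ to $L^pY$ and $P(R,Z)$ to $P(U)$. Subsequences are not relabeled.

\section{Main results}\label{S2}

\subsection{Weak solutions}

The Helmholtz function is
\begin{equation}\label{H}
H(U)=R\int_1^R\frac{P(s,sZ/R)}{s^2}\,{\rm d}s\quad\text{if }R>0,\qquad H(U)=0\quad\text{if }R=0 .
\end{equation}

\begin{df}\label{D1}
A triple $(U,U^b,\vu)$ is a \emph{bounded energy weak solution} of \eqref{AC} if the following holds.
\begin{enumerate}
\item $U\in C_{\rm weak}(\overline I;L^\gamma(\Omega))$ and $U^b\in L^\gamma(\Sigma_T,\sigma)$ have nonnegative components, $\vv\in L^2W^{1,2}_0$, $m|\vv|^2\in L^\infty L^1$, $P(U)\in L^1(Q_T)$, and $m\vu\in C_{\rm weak}(\overline I;L^q(\Omega))$ for some $q>1$.
\item $U(0)=U_0$, $U^b=U_B$ on $\Sigma^{\rm in}_T$, and for all $\tau\in\overline I$ and $\varphi\in C^1(\overline{Q_T})$,
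\begin{equation}\label{cont}
\Big[\int_\Omega U\varphi\Big]_0^\tau+\int_{\Sigma_\tau}U^b\varphi\,\vu_B\cdot\vn=\int_{Q_\tau}U(\partial_t\varphi+\vu\cdot\nabla\varphi).
\end{equation}
\item $(m\vu)(0)=m_0\vu_0$, and for all $\tau\in\overline I$ and $\vphi\in C_c^1([0,T)\times\Omega;\R^3)$,
\begin{equation}\label{mom}
\Big[\int_\Omega m\vu\cdot\vphi\Big]_0^\tau=\int_{Q_\tau}\Big(m\vu\cdot\partial_t\vphi+\big(m\vu\otimes\vu+P(U)\Id-\Sv(\nabla\vu)\big):\nabla\vphi\Big).
\end{equation}
\item For a.a.\ $\tau\in I$,\footnote{This is the inequality obtained in \cite{KKNN}. In the definitions printed there, the total density in the convective term appears as $\rho$, and the kinetic energy in the second definition has $\vu$ in place of $\vv$. We read these as misprints.}
\begin{equation}\label{en}
\begin{aligned}
\int_\Omega\Big(\tfrac12m|\vv|^2&+H(U)\Big)(\tau)+\int_{\Sigma_\tau}H(U^b)\,\vu_B\cdot\vn+\int_{Q_\tau}\Sv(\nabla\vu):\nabla\vv\\
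&\le\int_\Omega\Big(\tfrac12m_0|\vv_0|^2+H(U_0)\Big)-\int_{Q_\tau}\Big(P(U)\Div\vu_B+m(\vu\cdot\nabla)\vu_B\cdot\vv\Big).
\end{aligned}
\end{equation}
\end{enumerate}
\end{df}

\begin{df}\label{D2}
A quartet $(\alpha,\vr,z,\vu)$ with boundary values $(\alpha^b,\vr^b,z^b)$ is a \emph{bounded energy weak solution} of \eqref{BN} if the following holds.
\begin{enumerate}
\item $U=(\vr,z,f(\alpha)\vr,g(\alpha)z)$, the corresponding $U^b$, and $\vu$ satisfy Definition \ref{D1}.
\item $\alpha\in C_{\rm weak}(\overline I;L^\gamma(\Omega))$ and $\alpha^b$ take values in $(0,1)$, $\alpha(0)=\alpha_0$, $\alpha^b=\alpha_B$ on $\Sigma_T^{\rm in}$, and for all $\tau\in\overline I$ and $\varphi\in C^1(\overline{Q_T})$,
\begin{equation}\label{tr}
\Big[\int_\Omega\alpha\varphi\Big]_0^\tau+\int_{\Sigma_\tau}\alpha^b\varphi\,\vu_B\cdot\vn=\int_{Q_\tau}\alpha(\partial_t\varphi+\vu\cdot\nabla\varphi+\varphi\Div\vu).
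\end{equation}
\end{enumerate}
\end{df}

\subsection{Hypotheses}

Fix $\gamma\ge2$, $\beta>0$, $0\le\underline a<\overline a$, $0<\underline F\le\overline F$ and $0<\underline G\le\overline G$. Define the closed convex cones
\[
\begin{gathered}
\overline{\mathcal O}=\{(R,Z):R\ge0,\ \underline aR\le Z\le\overline aR\},\\
K=\{U:(R,Z)\in\overline{\mathcal O},\ \underline FR\le\vr\le\overline FR,\ \underline GZ\le z\le\overline GZ\}.
\end{gathered}
\]
\begin{enumerate}
\item[(H1)] \emph{Domain.} $\Omega$ is a bounded Lipschitz domain and $\vu_B\in C_c^1(\R^3;\R^3)$.
\item[(H2)] \emph{Data.} $U_0$ and $U_B\in L^\infty(\partial\Omega)$ take values in $K$. Moreover $R_0\in L^\gamma(\Omega)$, $Z_0\in L^\beta(\Omega)$ if $\beta>\gamma$, and $m_0|\vu_0|^2\in L^1(\Omega)$.
\item[(H3)] \emph{Pressure.} $P\in C^1(\overline{\mathcal O})$ and $P(0,0)=0$. For $(R,Z)\in\overline{\mathcal O}$ the function $s\mapsto P(sR,sZ)$ is nondecreasing on $[0,\infty)$, and, for some $c,C>0$,
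\[
c(R^\gamma+Z^\beta)-C\le P(R,Z)\le C(1+R^\gamma+Z^\beta).
\]
\end{enumerate}

On $K$ the quantities $R$, $m$ and $|U|$ are comparable. Put $\beta_*=\max\{\beta,\gamma\}$ and $W(U)=1+R^\gamma+Z^{\beta_*}$. From (H3) and \eqref{H} we obtain, on $K$,
\begin{equation}\label{gr}
P\ge0,\qquad cW-C\le P\le CW,\qquad cW-C\le H\le CW .
\end{equation}
Extend $P$ to a $C^1$ function on $\R^2$. Then $H$ is $C^1$ on $\{R>0\}$, where $U\cdot\nabla H-H=P$. It is continuous on $K$, because there $|H|\le CR|\log R|$ for $R\le1$.

\subsection{Statements}

\begin{thm}\label{T1}
Under {\rm (H1)--(H3)}, system \eqref{AC} has a bounded energy weak solution. It satisfies $U(t,x)\in K$ for all $t\in\overline I$ and a.a.\ $x\in\Omega$, and $U^b\in K$ a.e.\ on $\Sigma_T$. Moreover,
\[
U\in C(\overline I;L^1(\Omega)),\qquad m\vu\in C_{\rm weak}(\overline I;L^{\frac{2\gamma}{\gamma+1}}(\Omega)),\qquad P(U)\in L^q(Q_T)\ \text{for some }q>1 .
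\]
If $\beta>\gamma$, then $Z\in C_{\rm weak}(\overline I;L^\beta(\Omega))$ and $Z^b\in L^\beta(\Sigma_T,\sigma)$.
\end{thm}

\begin{thm}\label{T2}
Assume {\rm (H1)} and {\rm (H3)}, and let $f,g$ be continuous, positive and strictly monotone on $(0,1)$. Suppose that
\begin{itemize}
\item $\alpha_0,\alpha_B$ are measurable with values in $[\underline\alpha,\overline\alpha]\subset(0,1)$;
\item $0<\vr_B\in L^\infty(\partial\Omega)$, $0<\vr_0\in L^\gamma(\Omega)$, $z_0\in L^\beta(\Omega)$ if $\beta>\gamma$, and $m_0|\vu_0|^2\in L^1(\Omega)$;
\item $(f(\alpha_0)\vr_0,g(\alpha_0)z_0)$ and $(f(\alpha_B)\vr_B,g(\alpha_B)z_B)$ take values in $\overline{\mathcal O}$.
\end{itemize}
Then \eqref{BN} has a bounded energy weak solution. The relations $\underline\alpha\le\alpha\le\overline\alpha$ and $(f(\alpha)\vr,g(\alpha)z)\in\overline{\mathcal O}$ hold a.e.\ in $\Omega$ for every $t\in\overline I$, and a.e.\ on $\Sigma_T$. Moreover $\alpha,\vr,z\in C(\overline I;L^1(\Omega))$, and $m\vu$, $P$ and $z$ have the regularity stated for $m\vu$, $P$ and $Z$ in Theorem \ref{T1}.
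\end{thm}

\begin{rmk}
These statements contain Theorems 1 and 2 of \cite{KKNN}. There $\partial_RP\ge0$ and $\partial_ZP\ge0$, which gives the monotonicity in (H3). We do not need the piecewise $C^2$ structure of $\Gamma^{\rm in}$ and $\Gamma^{\rm out}$, the convexity of $H$, or the quantitative bounds on $\nabla P$ assumed there. The proof below includes the case $\beta>\gamma$ and the $L^q$ bound on the pressure up to the boundary. We do not treat the non-monotone pressures mentioned in the remarks of \cite{KKNN}.
\end{rmk}

\section{Transport equations with inflow and outflow}\label{S3}

In this section $\vu=\vu_B+\vv$ with $\vv\in L^2W_0^{1,2}$. A \emph{solution} is a pair $U\in C_{\rm weak}(\overline I;L^2(\Omega;\R^4))$, $U^b\in L^2(\Sigma_T,\sigma)$ satisfying item 2 of Definition \ref{D1}. As usual, if $U\in L^\infty L^2$ it suffices to verify \eqref{cont} for $\tau=T$ and $\varphi(T)=0$, and then to modify $U$ on a null set of times. Where $\vu_B\cdot\vn=0$ we set $U^b=U_B$.

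\subsection{Renormalization}

Let $\mathcal K\subset\R^4$ be a closed cone. We call $B$ \emph{admissible} if $B(0)=0$, $B$ is $C^1$ near $\mathcal K\setminus\{0\}$, and $|B(V)|+|V\cdot\nabla B(V)|\le C(1+|V|)$ on $\mathcal K\setminus\{0\}$. We put
\[
B^\sharp(V)=V\cdot\nabla B(V)-B(V),\qquad B^\sharp(0)=0 .
\]

\begin{prop}\label{Pren}
Let $(U,U^b)$ be a solution with values in $\mathcal K$, and let $B$ be admissible. Then $U\in C(\overline I;L^1(\Omega))$, and for all $\tau\in\overline I$ and $\varphi\in C^1(\overline{Q_T})$,
\begin{equation}\label{ren}
\Big[\int_\Omega B(U)\varphi\Big]_0^\tau+\int_{\Sigma_\tau}B(U^b)\varphi\,\vu_B\cdot\vn
=\int_{Q_\tau}\Big(B(U)(\partial_t\varphi+\vu\cdot\nabla\varphi)-B^\sharp(U)\varphi\Div\vu\Big).
\end{equation}
In particular,
\begin{equation}\label{ren1}
\int_{X_\tau}B(U)+\int_{Q_\tau}B^\sharp(U)\Div\vu=\int_\Omega B(U_0)+\int_{\Sigma^{\rm in}_\tau}B(U_B)\ds .
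\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: Mollification.} Suppose first that $B\in C_c^1(\R^4)$. Since $\Omega$ is Lipschitz, each point of $\overline\Omega$ is the centre of a ball $\mathcal U$ with the following property. There is $0\le\omega\in C_c^\infty(\R^3)$ with $\int\omega=1$ such that $x+\eta\operatorname{supp}\omega\subset\Omega$ for all $x\in\mathcal U\cap\overline\Omega$ and all small $\eta>0$. By a partition of unity we may assume that $\varphi$ is supported in $\overline I\times\mathcal U$. Write $a_\eta(x)=\int a(x+\eta y)\omega(y)\,{\rm d}y$.

Extend $U$ and $\vv$ by zero outside $\Omega$. Then \eqref{cont} and Lemma \ref{Lcom} give
\begin{equation}\label{moll}
\partial_tU_\eta+\Div(U_\eta\vu)=\epsilon_\eta-(U^b\,\vu_B\cdot\vn\,{\rm d}S)_\eta,\qquad \epsilon_\eta\to0\ \text{in }L^1(I\times\R^3).
\end{equation}
The mollified surface measure vanishes on $\mathcal U\cap\overline\Omega$. Multiplying by $\varphi\nabla B(U_\eta)$ and integrating over $Q_\tau$, we obtain \eqref{ren} for $U_\eta$, with boundary value $U_\eta|_{\partial\Omega}$ and an error tending to zero. We have $U_\eta(t)\to U(t)$ in $L^2(\Omega)$ for every $t$. Hence \eqref{ren} follows once we show that
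\begin{equation}\label{trace}
U_\eta\to U^b\quad\text{in $\sigma$-measure on }\Sigma':=\Sigma_T\cap(I\times\mathcal U).
\end{equation}

\emph{Step 2: The trace.} Fix $D\in C^1_c(\R\times\R^3;\R^4)$ and put $Y=U-1_\Omega D$. Then $Y_\eta$ satisfies \eqref{moll} with $U^b$ replaced by $U^b-D$ and $\epsilon_\eta$ replaced by a sequence converging in $L^1$ to $-1_\Omega(\partial_tD+\Div(D\vu))$. \emph{Outside} $\Omega$, both this sequence and $Y_\eta$ tend to zero, in $L^1$ and $L^2$ respectively.

Let $\Theta(V)=|V|^2/(1+|V|^2)$, so that $0\le\Theta\le1$ and $|\nabla\Theta|\le1$. Take $\zeta\in C_c^1(I\times\mathcal U)$ with $|\zeta|\le1$. Multiply the equation for $Y_\eta$ by $\zeta\nabla\Theta(Y_\eta)$ and integrate over $I\times(\R^3\setminus\overline\Omega)$. All volume terms tend to zero except the one containing the mollified measure, which is bounded by the total variation of that measure. Therefore
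\[
\limsup_{\eta\to0}\Big|\int_{\Sigma'}\Theta(Y_\eta)\,\zeta\,\vu_B\cdot\vn\Big|\le\|U^b-D\|_{L^1(\sigma)} .
\]
As $\Theta$ is bounded, approximation in $L^1(\sigma)$ lets us take $\zeta=\operatorname{sign}(\vu_B\cdot\vn)$. On $\Sigma'$ we have $Y_\eta=U_\eta-D_\eta$, and $D_\eta\to D$ uniformly. Thus
\[
\limsup_{\eta\to0}\int_{\Sigma'}\Theta(U_\eta-U^b)\ds\le2\|U^b-D\|_{L^1(\sigma)} .
\]
The right side can be made arbitrarily small, which proves \eqref{trace}.

\emph{Step 3: General $B$.} Let $\kappa\in C_c^1([0,\infty))$ equal $1$ near $0$. Near $\mathcal K$, the function $B_k(V)=B(V)\big(\kappa(|V|/k)-\kappa(k|V|)\big)$ agrees with a function in $C_c^1(\R^4)$. On $\mathcal K$ we have $B_k\to B$ and $B_k^\sharp\to B^\sharp$ pointwise, with the bound $C(1+|V|)$. Dominated convergence gives \eqref{ren}.

Finally, \eqref{ren1} with the strictly convex function $B(V)=\sqrt{1+|V|^2}-1$ shows that $\tau\mapsto\int_\Omega B(U(\tau))$ is continuous. Lemma \ref{Lconv} then gives $U\in C(\overline I;L^1(\Omega))$.
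\end{proof}

\begin{rmk}\label{Rren}
(a) If $U$ and $U^b$ are bounded, the growth condition on $B$ is needed only on bounded sets. We may then take $B=|V|^2$, with $B^\sharp=B$, or, for $\mathcal K=K$, $B=H$, with $B^\sharp=P$.

(b) Let $B(0)=0$ and let $B$ be continuous on $\mathcal K\setminus\{0\}$ and positively homogeneous of degree $i\in\{0,1\}$. Then \eqref{ren} holds with $B^\sharp=(i-1)B$. To see this, approximate $B$ by polynomials uniformly on $\mathcal K\cap\{|V|=1\}$ and extend them homogeneously.
\end{rmk}

\subsection{Existence for velocities with bounded divergence}

\begin{lem}\label{Lex}
Let $\vv\in W_0^{1,2}(\Omega)$ be independent of time, with $|\Div\vu|\le\Lambda$ in $\Omega$. Let $U_0,U_B$ take values in $K$ and have components bounded by $M$. Then there is a solution with values in $K$ and components bounded by $Me^{\Lambda T}$.
\end{lem}

\begin{proof}
Let $\varphi\in C^1(\overline{Q_T})$ with $\varphi(T)=0$, and put $L\varphi=\partial_t\varphi+\vu\cdot\nabla\varphi$. Integrate $L|\varphi|=\operatorname{sign}(\varphi)L\varphi$ over $(t,T)\times\Omega$ and apply Gronwall's lemma. This gives
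\[
\|\varphi(0)\|_{L^1(\Omega)}+\|\varphi\|_{L^1(\Sigma_T^{\rm in},\sigma)}\le e^{\Lambda T}\Big(\|L\varphi\|_{L^1(Q_T)}+\|\varphi\|_{L^1(\Sigma_T^{\rm out},\sigma)}\Big).
\]
Hence each component of
\[
\big(-L\varphi,\ \varphi|_{\Sigma_T^{\rm out}}\big)\mapsto\int_\Omega U_0\varphi(0)+\int_{\Sigma_T^{\rm in}}U_B\varphi\ds
\]
is a well defined functional of norm at most $Me^{\Lambda T}$ on a subspace of $L^1(Q_T)\times L^1(\Sigma_T^{\rm out},\sigma)$. Its Hahn--Banach extension is represented by bounded functions $(U,U^b)$, and these form a solution.

The cone $K$ is a finite intersection of half-spaces $\{\ell\le0\}$. Apply \eqref{ren1} with $\mathcal K=\R^4$ and $B=B^\sharp=(\max\{\ell,0\})^2$. We get $\int_{X_\tau}B(U)\le\Lambda\int_{Q_\tau}B(U)$, so $B(U)=0$ on every $X_\tau$ by Gronwall's lemma.
\end{proof}

\subsection{Weak stability and almost compactness}

\begin{prop}\label{Pst}
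Let $(U_n,U_n^b)$ be solutions with values in $K$, with velocities $\vu_B+\vv_n$ and data $(U_{0,n},U_B)$. Assume that $U_{0,n}\to U_0$ in $L^2(\Omega)$ and that $(U_n,U_n^b,\vv_n)$ is bounded in $L^\infty L^2\times L^2(\sigma)\times L^2W_0^{1,2}$. Then the following holds along a subsequence.
\begin{enumerate}
\item $\vv_n\wto\vv$ in $L^2W_0^{1,2}$, $U_n^b\wto U^b$ in $L^2(\sigma)$, and $U_n(t)\wto U(t)$ in $L^2(\Omega)$ for every $t$. The limit is a solution with values in $K$ and data $(U_0,U_B)$.
\item For every continuous admissible $B$ and every $\tau$,
\begin{equation}\label{def}
\int_{X_\tau}\big(B(U_n)-B(U)\big)=\int_{Q_\tau}\big(B^\sharp(U)\Div\vu-B^\sharp(U_n)\Div\vu_n\big)+o(1).
\end{equation}
\item Let $r_n=|U_n|$, $r=|U|$ and $E=U/r$, where $E$ is a fixed unit vector of $K$ on the set $\{r=0\}$. Then, in $L^1(X_\tau)$ for every $\tau$ and in $L^1(Q_T)$,
\begin{equation}\label{dir}
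U_n-r_nE\to0\ \text{ strongly},\qquad r_n\wto r\ \text{ weakly}.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{cont}, the functions $t\mapsto\int_\Omega U_n\xi$ are equicontinuous for each $\xi\in C_c^1(\Omega)$. Item 1 follows from the Arzel\`a--Ascoli theorem, with Lemma \ref{Lprod}(b) for the product $U_n\vu_n$. Item 2 is the difference of the identities \eqref{ren1} for $U_n$ and for $U$.

For $B(V)=|V|$ we have $B^\sharp=0$, so \eqref{def} gives $\int_{X_\tau}r_n\to\int_{X_\tau}r$. By weak convergence, $\int_{X_\tau}E\cdot U_n\to\int_{X_\tau}r$ as well. Hence the nonnegative function $r_n-E\cdot U_n$ tends to zero in $L^1(X_\tau)$, and $r_n\wto r$. The identity
\[
|U_n-r_nE|^2=2r_n(r_n-E\cdot U_n)
\]
and the Cauchy--Schwarz inequality give the strong convergence. Integration in $\tau$ gives the statements on $Q_T$.
\end{proof}

\section{Approximations}\label{S4}

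For $\vw\in W_0^{1,2}(\Omega;\R^3)$ let $\|\vw\|_*=\max\{\|\vw\|_{L^\infty},\|\Div\vw\|_{L^\infty}\}$. For $N=1,2,\dots$ the set
\[
\CN=\{\vw\in W_0^{1,2}(\Omega;\R^3):\|\vw\|_*\le N\}
\]
is closed, convex and symmetric. Put $U_{0,N}=U_01_{\{|U_0|\le N\}}$, and choose $\vv_{0,N}\in\CN$ with $\int_\Omega m_0|\vv_{0,N}-\vv_0|^2\to0$. This is possible because $C_c^\infty(\Omega)$ is dense in $L^2(m_0\,{\rm d}x)$. As $N\to\infty$, $U_{0,N}\to U_0$ in $L^2$, the initial momenta converge in $L^1$, and the initial energies converge.

In this section and the next, $N$ is fixed and $C_N$ denotes constants independent of the time step. We shall use that
\begin{equation}\label{korn}
\int_\Omega\Sv(\nabla\vw):\nabla\vw=\int_\Omega\big(\mu|\nabla\vw|^2+(\mu+\lambda)|\Div\vw|^2\big)\ge\mu\int_\Omega|\nabla\vw|^2,\qquad\vw\in W_0^{1,2}.
\end{equation}

\subsection{Existence of approximations at level I}

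Let $h=2^{-n}T$, $t_j=jh$ and $I_j=(t_{j-1},t_j]$. Start from $U_h(0)=U_{0,N}$ and $\vv^0=\vv_{0,N}$, and write $\vu^j=\vu_B+\vv^j$. Suppose that $U_h$ is known on $[0,t_{j-1}]$ and that $\vv^{j-1}\in\CN$ is known.

First extend $U_h$ to $I_j$ by Lemma \ref{Lex}, with the velocity $\vu^{j-1}$. Let $m_h$ be the total density of $U_h$, and $m^j=m_h(t_j)$. Since $m_h$ and $\vu^{j-1}$ are bounded, \eqref{cont} gives
\begin{equation}\label{mass}
\int_\Omega(m^j-m^{j-1})\xi=\int_{I_j}\int_\Omega m_h\vu^{j-1}\cdot\nabla\xi,\qquad\xi\in W_0^{1,1}(\Omega).
\end{equation}

Then choose $\vv^j\in\CN$ such that
\begin{equation}\label{VI}
\mathcal F_j(\vw-\vv^j)\ge0\quad\text{for all }\vw\in\CN,
\end{equation}
where, for $\vphi\in W_0^{1,2}$,
\[
\mathcal F_j(\vphi)=\int_\Omega m^{j-1}(\vu^j-\vu^{j-1})\cdot\vphi
+\int_{I_j}\int_\Omega\Big(m_h(\vu^{j-1}\cdot\nabla)\vu^j\cdot\vphi+\big(\Sv(\nabla\vu^j)-P(U_h)\Id\big):\nabla\vphi\Big).
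\]
This expression is affine in $\vv^j$. By \eqref{mass} with $\xi=\frac12|\vw|^2$, the quadratic form of its bilinear part is
\[
\tfrac12\int_\Omega(m^{j-1}+m^j)|\vw|^2+h\int_\Omega\Sv(\nabla\vw):\nabla\vw .
\]
It is coercive by \eqref{korn}, so $\vv^j$ exists by Lemma \ref{LSt}.

The construction reaches $t=T$. It gives $U_h,U_h^b$ with values in $K$ and bounded by $C_N$. On $I_j$ we set
\[
\vv_h=\vv^j,\qquad\tilde\vv_h=\vv^{j-1},\qquad m_h^+=m^j,\qquad m_h^-=m^{j-1}.
\]
We write $\vu_h=\vu_B+\vv_h$ and $\tilde\vu_h=\vu_B+\tilde\vv_h$. Thus $U_h$ is transported by $\tilde\vu_h$.

\subsection{The constraint force and the energy}

By \eqref{mass} with $\xi=\vu^j\cdot\vphi$,
\begin{equation}\label{cons}
\mathcal F_j(\vphi)=\int_\Omega(m^j\vu^j-m^{j-1}\vu^{j-1})\cdot\vphi
-\int_{I_j}\int_\Omega\big(m_h\vu_h\otimes\tilde\vu_h+P(U_h)\Id-\Sv(\nabla\vu_h)\big):\nabla\vphi .
\end{equation}
So $\mathcal F_j$ is the error in the momentum balance. Put $d_j=-\mathcal F_j(\vv^j)$. Taking $\vw=\pm N\vphi/\|\vphi\|_*$ in \eqref{VI}, we find that $d_j\ge0$ and
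\begin{equation}\label{key}
|\mathcal F_j(\vphi)|\le\frac{d_j}{N}\,\|\vphi\|_*\qquad\text{whenever }\|\vphi\|_*<\infty .
\end{equation}
This is the key estimate, because $d_j$ will appear as a dissipation in the energy balance.

Let $\vw\in W^{1,2}(I;W_0^{1,2})$, and let $\vw_h=\vw(t_j)$ on $I_j$. Put $\vy^j=\vv^j-\vw(t_j)$ and $\vy_h=\vv_h-\vw_h$. By \eqref{mass} with $\xi=\frac12|\vy^j|^2$,
\[
\int_\Omega m^{j-1}(\vy^j-\vy^{j-1})\cdot\vy^j+\int_{I_j}\int_\Omega m_h(\vu^{j-1}\cdot\nabla)\vy^j\cdot\vy^j
\ge\tfrac12\int_\Omega\big(m^j|\vy^j|^2-m^{j-1}|\vy^{j-1}|^2\big).
\]
Insert $\vu^j=\vy^j+\vu_B+\vw(t_j)$ in the inertial terms of $\mathcal F_j(\vy^j)$ and sum over $j\le J$:
\begin{equation}\label{RE}
\begin{aligned}
\tfrac12\int_\Omega m^J|\vy^J|^2&+\int_{Q_{t_J}}\Big(m_h^-\partial_t\vw+m_h(\tilde\vu_h\cdot\nabla)(\vu_B+\vw_h)\Big)\cdot\vy_h\\
&+\int_{Q_{t_J}}\big(\Sv(\nabla\vu_h)-P(U_h)\Id\big):\nabla\vy_h
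\le\tfrac12\int_\Omega m^0|\vy^0|^2+\sum_{j\le J}\mathcal F_j(\vy^j).
\end{aligned}
\end{equation}
For $\vw=0$ the last sum equals $-\sum_{j\le J}d_j$. With \eqref{korn} this yields
\begin{equation}\label{bdh}
\|\vv_h\|_{L^2W^{1,2}}+\sum_jd_j\le C_N .
\end{equation}

\section{Limit from level I to level II (limit $h\to0$)}\label{S5}

\subsection{Weak limits}

Along a subsequence, $\vv_h$ and its translate $\tilde\vv_h$ have the same weak limit $\vv$ in $L^2W_0^{1,2}$, and $\vv(t)\in\CN$ for a.a.\ $t$. Proposition \ref{Pst} gives a bounded limit solution $(U,U^b)$ with velocity $\vu=\vu_B+\vv$. Since $\partial_tm_h$ is bounded in $L^\infty W^{-1,2}$, we also have $m_h^\pm(t)\wto m(t)$ for every $t$. We claim that, weakly-$*$ in $L^\infty(Q_T)$,
\begin{equation}\label{wh}
m_h^\pm\vu_h\wto m\vu,\qquad m_h\tilde\vu_h\wto m\vu,\qquad m_h\vu_h\otimes\tilde\vu_h\wto m\vu\otimes\vu .
\end{equation}
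The first two limits follow from Lemma \ref{Lprod}(b). By \eqref{cons}, \eqref{key} and \eqref{bdh}, the functions $t\mapsto\int_\Omega m_h^+\vu_h\cdot\vphi$ are bounded in $BV(I)$ for each $\vphi\in C_c^\infty(\Omega)$. Lemma \ref{Lprod} therefore gives $m_h^+\vu_h\otimes\tilde\vu_h\wto m\vu\otimes\vu$. The same lemma gives $(m_h-m_h^+)\vu_h\otimes\tilde\vu_h\wto0$, because $\vu_h\otimes\tilde\vu_h$ is bounded in $L^2W^{1,2}$. This proves \eqref{wh}.

\subsection{Strong convergence}

Define the Lipschitz function $y(\tau)=\limsup_{h\to0}\|U_h-U\|^2_{L^2(Q_\tau)}$. We show that $y=0$.

\emph{The densities control the velocity.} For $\eta>0$ let $\vw$ solve $\eta\partial_t\vw+\vw=\vv$ with $\vw(0)=\vv^0$:
\[
\vw(t)=e^{-t/\eta}\vv^0+\frac1\eta\int_0^te^{-(t-s)/\eta}\vv(s)\,{\rm d}s .
\]
Then $\vw(t)\in\CN$ by convexity, and $\vw\to\vv$ in $L^2W^{1,2}$ as $\eta\to0$. With this $\vw$, the right side of \eqref{RE} is nonpositive by \eqref{VI}.

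Let $\tau$ be a dyadic multiple of $T$, so that it is a grid point for small $h$. Using \eqref{wh} and $\vw_h\to\vw$ in $L^2W^{1,2}$, we obtain
\begin{align*}
\limsup_{h\to0}\int_{Q_\tau}\big(\Sv(\nabla\vu_h)-P(U_h)\Id\big):\nabla(\vv_h-\vw)
&\le-\int_{Q_\tau}m\big(\partial_t\vw+(\vu\cdot\nabla)(\vu_B+\vw)\big)\cdot(\vv-\vw)\\
&\le C_N\|\vv-\vw\|_{L^2(Q_T)},
\end{align*}
because $\partial_t\vw\cdot(\vv-\vw)\ge0$. Let $\eta\to0$, and subtract $\int_{Q_\tau}(\Sv(\nabla\vu)-P(U)\Id):\nabla(\vv_h-\vv)$, which tends to zero. By \eqref{korn},
\[
\mu\limsup_{h\to0}\|\nabla(\vv_h-\vv)\|^2_{L^2(Q_\tau)}\le\limsup_{h\to0}\int_{Q_\tau}\big(P(U_h)-P(U)\big)\Div(\vv_h-\vv).
\]
Since $P$ is Lipschitz on bounded sets,
\begin{equation}\label{vel}
\limsup_{h\to0}\|\nabla(\vv_h-\vv)\|^2_{L^2(Q_\tau)}\le C_N\,y(\tau).
\end{equation}
This extends to all $\tau$, because the left side is monotone in $\tau$ and $y$ is continuous. It also holds for $\tilde\vv_h$, by continuity of translations in $L^2$.

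\emph{The velocity controls the densities.} Use \eqref{def} with $B=|V|^2$, see Remark \ref{Rren}(a). The weak convergences give
\begin{align*}
\int_{X_\tau}|U_h-U|^2&=\int_{Q_\tau}\big(|U|^2-|U_h|^2\big)\Div\tilde\vu_h+o(1)\\
&=-\int_{Q_\tau}|U_h-U|^2\Div\tilde\vu_h-2\int_{Q_\tau}U\cdot(U_h-U)\Div(\tilde\vv_h-\vv)+o(1).
\end{align*}
Here $\Div\tilde\vu_h$ and $U$ are bounded. Hence \eqref{vel} yields $\limsup_{h\to0}\|(U_h-U)(\tau)\|_{L^2(\Omega)}^2\le C_Ny(\tau)$. By Fatou's lemma for bounded sequences, $y(\tau)\le C_N\int_0^\tau y$. So $y=0$, and
\begin{equation}\label{sh}
U_h\to U\ \text{ in }L^2(Q_T),\qquad\vv_h,\tilde\vv_h\to\vv\ \text{ in }L^2W^{1,2}.
\end{equation}

\subsection{Approximate solutions at level II}

We denote the limit by $(U_N,U_N^b,\vu_N)$ and put
\[
\mathcal M_N(\vphi)=\int_\Omega m_{0,N}\vu_{0,N}\cdot\vphi(0)+\int_{Q_T}\Big(m_N\vu_N\cdot\partial_t\vphi+\big(m_N\vu_N\otimes\vu_N+P(U_N)\Id-\Sv(\nabla\vu_N)\big):\nabla\vphi\Big).
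\]

\begin{prop}\label{PII}
The triple $(U_N,U_N^b,\vu_N)$ satisfies \eqref{cont} and \eqref{en} with initial data $(U_{0,N},\vv_{0,N})$. With $C$ independent of $N$,
\begin{gather}
\big\|m_N|\vv_N|^2+W(U_N)\big\|_{L^\infty L^1}+\|W(U_N^b)\|_{L^1(\sigma)}+\|\vv_N\|_{L^2W^{1,2}}\le C,\label{bd}\\
|\mathcal M_N(\vphi)|\le\frac CN\operatorname*{ess\,sup}_{t\in I}\|\vphi(t)\|_* .\label{res}
\end{gather}
Estimate \eqref{res} holds for $\vphi\in W^{1,2}(I;W_0^{1,2})$ with $\vphi(T)=0$. It also holds for $\vphi\in L^2W_0^{1,2}$ with $\partial_t\vphi\in L^2(Q_T)$ that vanish near $t=0$ and $t=T$.
\end{prop}

\begin{proof}
We drop the index $N$. Take $\vw=0$ and $J=\lceil\tau/h\rceil$ in \eqref{RE}. By \eqref{sh} we may assume that $\vv_h(\tau)\to\vv(\tau)$ in $L^2(\Omega)$ for a.a.\ $\tau$. For these $\tau$,
\begin{equation}\label{kin}
\begin{aligned}
\tfrac12\int_\Omega m|\vv|^2(\tau)&+\int_{Q_\tau}\Big(m(\vu\cdot\nabla)\vu_B\cdot\vv+\Sv(\nabla\vu):\nabla\vv-P(U)\Div\vv\Big)\\
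&+\limsup_{h\to0}\sum_{j\le J}d_j\le\tfrac12\int_\Omega m^0|\vv^0|^2 .
\end{aligned}
\end{equation}
Without its first term, this inequality also holds for $\tau=T$. Adding \eqref{ren1} with $B=H$ and $B^\sharp=P$, we get \eqref{en}, with the sum of the $d_j$ as an extra term on the left.

By \eqref{gr}, the last integrand in \eqref{en} is bounded in absolute value by $C(m|\vv|^2+H(U)+C)$. So \eqref{korn}, Young's inequality and Gronwall's lemma give \eqref{bd}. The case $\tau=T$ then gives
\begin{equation}\label{dj}
\limsup_{h\to0}\sum_jd_j\le C,\qquad\text{with $C$ independent of $N$}.
\end{equation}

Let $\vphi\in W^{1,2}(I;W_0^{1,2})$ with $\vphi(T)=0$. Summation by parts gives
\[
\sum_j\int_\Omega(m^j\vu^j-m^{j-1}\vu^{j-1})\cdot\vphi(t_{j-1})=-\int_\Omega m^0\vu^0\cdot\vphi(0)-\int_{Q_T}m_h^+\vu_h\cdot\partial_t\vphi .
\]
Thus $\sum_j\mathcal F_j(\vphi(t_{j-1}))\to-\mathcal M_N(\vphi)$ by \eqref{cons}, \eqref{wh} and \eqref{sh}. Now \eqref{res} follows from \eqref{key} and \eqref{dj}. The second class of test functions is reached by mollifying in time, since $U$ and $\vu$ are bounded.
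\end{proof}

\section{Limit from level II to the academic system (limit $N\to\infty$)}\label{S6}

We write $r_N=|U_N|$ and use the functions
\[
\Tk_k(s)=\frac{ks}{k+s},\qquad\Lk_k(s)=s\log\Tk_k(s),\qquad s\Lk_k'(s)-\Lk_k(s)=\Tk_k(s).
\]
The function $\Tk_k$ is increasing and concave, with $0\le\Tk_k(s)\le\min\{s,k\}$. Moreover
\begin{equation}\label{TL}
0\le s-\Tk_k(s)\le s^2/k,\qquad0\le s\log s-\Lk_k(s)\le s^2/k .
\end{equation}

\subsection{Estimates and weak limits}

Since $\gamma\ge2$, estimate \eqref{bd} bounds $U_N$ in $L^\infty L^2$ and $U_N^b$ in $L^2(\sigma)$. It also bounds
\begin{equation}\label{bd2}
m_N\vu_N\ \text{ in }L^\infty L^{4/3}\cap L^2L^{3/2},\qquad m_N|\vu_N|^2\ \text{ in }L^\infty L^1\cap L^1L^{6/5}.
\end{equation}
Proposition \ref{Pst} gives a limit $(U,U^b,\vu)$, together with $r$ and $E$. It satisfies \eqref{cont}, and $W(U)\in L^\infty L^1$ and $W(U^b)\in L^1(\sigma)$ by convexity of $W$.

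By \eqref{res}, the functions $t\mapsto\int_\Omega m_N\vu_N\cdot\vphi$ are bounded in $BV(I)$ for each $\vphi\in C_c^\infty(\Omega)$. Lemma \ref{Lprod} yields
\begin{equation}\label{wN}
(m_N\vu_N)(t)\wto(m\vu)(t)\ \text{ in }L^{4/3}(\Omega)\text{ for a.a.\ }t,\qquad m_N\vu_N\otimes\vu_N\wto m\vu\otimes\vu\ \text{ in }L^1(Q_T).
\end{equation}

\begin{lem}\label{Lp}
We have $\int_{Q_T}W(U_N)\,\Tk_N(r_N)^{1/3}\le C$. In particular, $P(U_N)$ is equi-integrable on $Q_T$.
\end{lem}

\begin{proof}
Let $B(V)=\Tk_N(|V|)^{1/3}$ and $b=B(U_N)$. Then $|B^\sharp|\le B\le|V|^{1/3}$. Hence $b$ is bounded in $L^\infty L^6$ and $B(U_N^b)\vu_B\cdot\vn$ in $L^2(\Sigma_T)$. For $\xi\in C^1(\overline\Omega)$, identity \eqref{ren} gives
\[
\Big|\frac{\rm d}{{\rm d}t}\int_\Omega b\,\xi\Big|\le\|b\|_{L^6}\Big(\|\vu_N\|_{L^6}\|\nabla\xi\|_{L^{3/2}}+\|\Div\vu_N\|_{L^2}\|\xi\|_{L^3}\Big)+\|B(U_N^b)\vu_B\cdot\vn\|_{L^2(\partial\Omega)}\|\xi\|_{L^2(\partial\Omega)} .
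\]
The space $W^{1,3/2}(\Omega)$ embeds in $L^3(\Omega)$ and has traces in $L^2(\partial\Omega)$. So $\partial_tb$ is bounded in $L^2(I;W^{1,3/2}(\Omega)^*)$.

Let $\langle b\rangle$ be the mean of $b$ over $\Omega$, and put $\boldsymbol\Phi=\mathcal B[b-\langle b\rangle]$, with $\mathcal B$ from Lemma \ref{LB}. Then, uniformly in $N$,
\[
\|\boldsymbol\Phi\|_{L^\infty W_0^{1,6}}+\|\partial_t\boldsymbol\Phi\|_{L^2L^3}\le C,\qquad\|\boldsymbol\Phi(t)\|_*\le CN^{1/3}.
\]
Use $\vphi=\psi(t)\boldsymbol\Phi$ in \eqref{res}, where $\psi\in C_c^1(I)$, $0\le\psi\le1$ and $\int_I|\psi'|\le2$. The pressure term equals $\int_{Q_T}\psi P(U_N)(b-\langle b\rangle)$. Its part containing $\langle b\rangle$, and all the other terms, are bounded by \eqref{bd} and \eqref{bd2}. Letting $\psi\to1$ and using \eqref{gr}, we obtain the estimate.

Consequently $\int_{\{r_N>k\}}W(U_N)\le C(1/k+1/N)^{1/3}$ for all $k$ and $N$, which gives equi-integrability.
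\end{proof}

\subsection{Effective viscous flux}

Fix an integer $k\ge1$ and let $b_N=\Tk_k(r_N)$. By \eqref{ren},
\[
\partial_tb_N+\Div(b_N\vu_N)=\pi_N\ \text{ in }\mathcal D'(Q_T),\qquad|\pi_N|\le k|\Div\vu_N| .
\]
By Lemma \ref{Lprod}, along a subsequence common to all $k$, we have $b_N(t)\wto\overline b(t)$ for a.a.\ $t$. Moreover $b_N\vu_N\wto\overline b\vu$ and $\pi_N\wto\overline\pi$ in $L^2(Q_T)$. Hence $\partial_t\overline b+\Div(\overline b\vu)=\overline\pi$. By \eqref{dir} and concavity,
\begin{equation}\label{bbar}
0\le\overline b\le\Tk_k(r)\le r .
\end{equation}

\begin{prop}\label{Pevf}
For all $\psi\in C_c^\infty(I)$ and $\chi\in C_c^\infty(\Omega)$,
\[
\lim_{N\to\infty}\int_{Q_T}\psi\chi^2\big(P(U_N)-(2\mu+\lambda)\Div\vu_N\big)(b_N-\overline b)=0 .
\]
\end{prop}

\begin{proof}
Let $\A=\nabla\Delta^{-1}$ and $\Rz=\A\Div$, see Lemma \ref{Ldc}. Put $c_N=\chi(b_N-\overline b)$ and $\vM_N=\chi m_N\vu_N$, both extended by zero. Then
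\[
\partial_tc_N=q_N-\Div\big(c_N\vu_N+\chi\overline b(\vu_N-\vu)\big),\qquad q_N=\nabla\chi\cdot(b_N\vu_N-\overline b\vu)+\chi(\pi_N-\overline\pi),
\]
and $q_N\wto0$ in $L^2(Q_T)$. The function $\vphi_N=\psi\chi\A c_N$ is therefore allowed in \eqref{res}. Since $\|\vphi_N(t)\|_*$ is bounded, $\mathcal M_N(\vphi_N)\to0$.

By Lemma \ref{Ldc}, $\|\A c_N(t)\|_{L^\infty(\Omega)}\to0$ boundedly for a.a.\ $t$. In view of \eqref{bd} and \eqref{bd2}, every term of $\mathcal M_N(\vphi_N)$ in which a derivative falls on $\psi$ or on the outer factor $\chi$ tends to zero. Since
\[
\int_\Omega\Sv(\nabla\vu_N):\nabla\vphi_N=\int_\Omega\big((2\mu+\lambda)\Div\vu_N\Div\vphi_N+\mu\curl\vu_N\cdot\curl\vphi_N\big),
\]
the pressure and viscous terms add up to the integral in the statement, plus $o(1)$.

What remains of the inertial terms is $\int_{Q_T}\psi\vM_N\cdot(\partial_t+\vu_N\cdot\nabla)\A c_N$. By the symmetry of $\Rz$ and of $\nabla\A c_N$, it equals
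\[
\int_{Q_T}\psi\,\vM_N\cdot\A q_N-\int_{Q_T}\psi\chi\overline b\;\Rz\vM_N\cdot(\vu_N-\vu)+\int_{Q_T}\psi\,\vu_N\cdot\big((\vM_N\cdot\nabla)\A c_N-c_N\Rz\vM_N\big).
\]
Each of these integrals tends to zero by Lemma \ref{Lprod}(b). In the first two, $\vM_N(t)$ and $\Rz\vM_N(t)$ converge weakly in $L^{4/3}$ by \eqref{wN}, while $\A q_N\wto0$ and $\vu_N-\vu\wto0$ in $L^2W^{1,2}$. In the third, the bracket is bounded in $L^\infty L^{5/4}$ and tends weakly to zero for a.a.\ $t$, by Lemma \ref{Ldc}.
\end{proof}

\subsection{Strong convergence of the densities}

By \eqref{bbar} there is a function $s$ with $0\le s\le r$ and $\Tk_k(s)=\overline b$. Then $0\le P(sE)\le P(U)\in L^1(Q_T)$. Both $P$, along the ray through $E$, and $\Tk_k$ are nondecreasing. Therefore $(P(r_NE)-P(sE))(b_N-\overline b)\ge0$, and
\[
\big(P(U_N)-P(sE)\big)(b_N-\overline b)\ge-k\,|P(U_N)-P(r_NE)| .
\]
The right side tends to zero in measure, by \eqref{dir} and the uniform continuity of $P$ on bounded subsets of $K$. The left side is equi-integrable by Lemma \ref{Lp}. So its negative part tends to zero in $L^1(Q_T)$. Also $P(sE)(b_N-\overline b)\wto0$ in $L^1(Q_T)$.

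Proposition \ref{Pevf} now gives $\liminf_N\int_{Q_T}\psi\chi^2(b_N-\overline b)\Div\vu_N\ge0$ whenever $\psi\ge0$. Since $(b_N-\overline b)\Div\vu_N$ is bounded in $L^2(Q_T)$, we may let $\psi\chi^2\to1_{Q_\tau}$:
\begin{equation}\label{sign}
\liminf_{N\to\infty}\int_{Q_\tau}\Tk_k(r_N)\Div\vu_N\ge\int_{Q_\tau}\overline b\,\Div\vu .
\end{equation}

Apply \eqref{def} with $B(V)=\Lk_k(|V|)$, for which $B^\sharp(V)=\Tk_k(|V|)$. By \eqref{sign}, \eqref{TL} and \eqref{bd},
\[
\limsup_{N\to\infty}\int_{X_\tau}(r_N\log r_N-r\log r)\le\frac Ck+\|\Tk_k(r)-\overline b\|_{L^2(Q_T)}\|\Div\vu\|_{L^2(Q_T)} .
\]
By \eqref{bbar}, $0\le\Tk_k(r)-\overline b\le r-\overline b\le r\in L^2(Q_T)$. By \eqref{TL}, $\int_{Q_T}(r-\overline b)\le C/k$. Dominated convergence shows that the right side above tends to zero as $k\to\infty$.

Lemma \ref{Lconv} now gives $r_N\to r$ in $L^1(X_\tau)$. Together with \eqref{dir} this proves
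\begin{equation}\label{sN}
U_N\to U\quad\text{in }L^1(X_\tau)\text{ for every }\tau\in\overline I,\ \text{ and in }L^1(Q_T).
\end{equation}

\subsection{Momentum equation and energy inequality}

By \eqref{sN}, Lemma \ref{Lp} and Vitali's theorem, $P(U_N)\to P(U)$ in $L^1(Q_T)$. With \eqref{wN} and \eqref{res} we obtain \eqref{mom} for $\tau=T$. The energy bound gives $m\vu\in L^\infty L^{2\gamma/(\gamma+1)}$. After modification on a null set of times, $m\vu$ is thus weakly continuous with values in that space, and \eqref{mom} holds for all $\tau$.

We pass to the limit in \eqref{en} term by term. The inflow term does not depend on $N$, and the right side converges by the above and \eqref{wN}. The viscous term is weakly lower semicontinuous. Since $H$ is continuous and bounded below on $K$, Fatou's lemma and \eqref{sN} give $\int_{X_\tau}H(U)\le\liminf\int_{X_\tau}H(U_N)$. For a.a.\ $\tau$ we have $\vv(\tau)\in L^6$ and, at time $\tau$,
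\[
\int_\Omega m_N|\vv_N|^2\ge\int_\Omega\big(2m_N\vv_N\cdot\vv-m_N|\vv|^2\big)\to\int_\Omega m|\vv|^2 .
\]
This proves \eqref{en} and $m|\vv|^2\in L^\infty L^1$.

Lemma \ref{Lp} and Fatou's lemma give $W(U)|U|^{1/3}\in L^1(Q_T)$. As $W\le C(1+|U|^{\beta_*})$, we get $P(U)\in L^q(Q_T)$ with $q=1+1/(3\beta_*)$. Finally, $U\in C(\overline I;L^1(\Omega))$ by Proposition \ref{Pren}. The remaining regularity follows from this, from $W(U)\in L^\infty L^1$ and from $W(U^b)\in L^1(\sigma)$. Theorem \ref{T1} is proved.\qed

\section{From the academic to the realistic bi-fluid system}\label{S7}

Let $[\underline F,\overline F]$ and $[\underline G,\overline G]$ be the images of $[\underline\alpha,\overline\alpha]$ under $F=1/f$ and $1/g$. The data
\[
U_0=(\vr_0,z_0,f(\alpha_0)\vr_0,g(\alpha_0)z_0),\qquad U_B=(\vr_B,z_B,f(\alpha_B)\vr_B,g(\alpha_B)z_B)
\]
satisfy (H2). Let $(U,U^b,\vu)$ be given by Theorem \ref{T1}. For $V=(\vr,z,R,Z)\in K$ define
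\[
a(V)=F^{-1}(\vr/R)\ \text{ if }V\ne0,\qquad a(0)=\underline\alpha,
\]
and set $\alpha=a(U)$ and $\alpha^b=a(U^b)$. These functions take values in $[\underline\alpha,\overline\alpha]$. We have $a(U_0)=\alpha_0$ and $a(U_B)=\alpha_B$, and $R=f(\alpha)\vr$ by construction.

The function $a-\underline\alpha$ is continuous on $K\setminus\{0\}$, homogeneous of degree $0$, and zero at the origin. By Remark \ref{Rren}(b), $\alpha-\underline\alpha$ satisfies \eqref{tr}. So do constants, and hence so does $\alpha$. The same argument applies to $\alpha^2$. Thus $\alpha(t)$ is weakly continuous in $L^2(\Omega)$ and has a continuous norm, so $\alpha\in C(\overline I;L^2(\Omega))$.

The function $B(V)=|Z-g(a(V))z|$ is continuous, homogeneous of degree $1$, and vanishes on the data. Remark \ref{Rren}(b) and \eqref{ren1} give $\int_{X_\tau}B(U)=0$ for every $\tau$. Hence $Z=g(\alpha)z$ at every time and on the boundary.

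Therefore $U=(\vr,z,f(\alpha)\vr,g(\alpha)z)$, and likewise for $U^b$. All the remaining assertions of Theorem \ref{T2} follow from Theorem \ref{T1}.\qed

\section{Appendix}\label{S8}

The first three lemmas are quoted. The other three are also classical, and we include their short proofs.

\begin{lem}[Commutator lemma, {\cite[Lemma II.1]{DL}}]\label{Lcom}
Let $a\in L^2(I\times\R^3)$ and $\vu\in L^2(I;W^{1,2}(\R^3))$. Let $a_\eta$ denote mollification in $x$ at scale $\eta$ by a nonnegative $C_c^\infty$ kernel of integral one. Then $\Div(a_\eta\vu)-\Div(a\vu)_\eta\to0$ in $L^1(I;L^1_{\rm loc}(\R^3))$.
\end{lem}

\begin{lem}[Bogovskii operator, \cite{GHH}]\label{LB}
On a bounded Lipschitz domain there is a linear operator $\mathcal B$ with the following properties. If $1<p<\infty$ and $a\in L^p(\Omega)$ has mean zero, then $\Div\mathcal B[a]=a$ and
\[
\|\mathcal B[a]\|_{W_0^{1,p}(\Omega)}\le C_p\|a\|_{L^p(\Omega)},\qquad\|\mathcal B[a]\|_{L^p(\Omega)}\le C_p\|a\|_{W^{1,p'}(\Omega)^*}.
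\]
\end{lem}

\begin{lem}[Stampacchia, \cite{St}]\label{LSt}
Let $\mathcal C$ be a nonempty closed convex subset of a real Hilbert space. Let $A$ be a bounded coercive bilinear form, not necessarily symmetric, and let $\ell$ be a bounded linear functional. Then there is a unique $v\in\mathcal C$ with $A(v,w-v)\ge\ell(w-v)$ for all $w\in\mathcal C$.
\end{lem}

\begin{lem}[Weak limits of products, cf.\ \cite{Lions}]\label{Lprod}
Let $6/5<p<\infty$, and let $a_n$ be bounded in $L^\infty L^p$.
\begin{enumerate}
\item[(a)] Suppose that $t\mapsto\int_\Omega a_n\xi$ is bounded in $BV(I)$ for each $\xi\in C_c^\infty(\Omega)$. Then, along a subsequence, $a_n(t)\wto a(t)$ in $L^p(\Omega)$ for a.a.\ $t$.
\item[(b)] Suppose that $a_n(t)\wto a(t)$ in $L^p(\Omega)$ for a.a.\ $t$, and that $w_n\wto w$ in $L^2W^{1,2}$. Then $a_nw_n\wto aw$ in $L^1(Q_T)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), use Helly's theorem and a diagonal argument over a countable set of $\xi$ that is dense in $L^{p'}(\Omega)$. For (b), let $\varphi\in L^\infty(Q_T)$. The embedding $L^p(\Omega)\subset W^{1,2}(\Omega)^*$ is compact, so $\varphi a_n\to\varphi a$ in $L^2(I;W^{1,2}(\Omega)^*)$ by dominated convergence. Pair this with $w_n$.
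\end{proof}

\begin{lem}[Strict convexity]\label{Lconv}
Let $X$ be a finite measure space. Let $\Phi$ be continuous, strictly convex and bounded below on $\R^d$ or on $[0,\infty)$. If $a_n\wto a$ in $L^1(X)$ and $\limsup\int_X\Phi(a_n)\le\int_X\Phi(a)<\infty$, then $a_n\to a$ in $L^1(X)$.
\end{lem}

\begin{proof}
The function $\Phi(a_n)+\Phi(a)-2\Phi(\frac12(a_n+a))$ is nonnegative, and its integral tends to zero by weak lower semicontinuity. By strict convexity, $a_n\to a$ in measure. Weakly convergent sequences are equi-integrable, so Vitali's theorem applies.
\end{proof}

Let $\A=\nabla\Delta^{-1}$ be convolution with $x/(4\pi|x|^3)$, acting on functions that vanish outside $\Omega$. By the Calder\'on--Zygmund theorem, $\A$ maps $L^p(\Omega)$ boundedly into $W^{1,p}(\Omega)$ for $1<p<\infty$, and $\Rz=\A\Div$ is bounded and symmetric on $L^p(\R^3;\R^3)$. Moreover $\Div\A c=c$ and $\curl\A c=0$.

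\begin{lem}[A case of the div--curl lemma, cf.\ \cite{FNP}]\label{Ldc}
Let $\vM_n$ be bounded in $L^{4/3}(\Omega;\R^3)$, and let $c_n\wto0$ weakly-$*$ in $L^\infty(\Omega)$. Then $\A c_n\to0$ uniformly on $\Omega$, and
\[
(\vM_n\cdot\nabla)\A c_n-c_n\Rz\vM_n\wto0\quad\text{in }L^{5/4}(\Omega).
\]
The $L^{5/4}$ norm of this expression is at most $C\|\vM_n\|_{L^{4/3}}\|c_n\|_{L^\infty}$.
\end{lem}

\begin{proof}
The uniform convergence follows from the compact embedding $W^{1,4}(\Omega)\subset C(\overline\Omega)$. The bound is H\"older's inequality, with $\frac34+\frac1{20}=\frac45$. Write $\mathbf Y=\A c$ and $\vM'=\Rz\vM$. The fields $\mathbf Y$ and $\vM'$ are gradients, and $\Div(\vM-\vM')=0$. Hence, first for smooth functions and then by density,
\[
\vM\cdot\nabla Y_i-cM_i'=\Div\big((\vM-\vM')Y_i-M_i'\,\mathbf Y\big)+\partial_i(\vM'\cdot\mathbf Y).
\]
Along our sequence the right side tends to zero in $\mathcal D'(\Omega)$, because $\mathbf Y_n\to0$ uniformly.
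\end{proof}

\end{document}
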